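\documentclass{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cc}{\mathbb C}\newcommand{\pp}{\mathbb P}
\newcommand{\qq}{\mathbb Q}\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\mathbb K}\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\pic}{Pic}\DeclareMathOperator{\dv}{div}

\title{Algebraicity of normal compactifications of the affine plane over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
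Mondal's criterion decides whether a normal analytic compactification of $\cc^2$ with irreducible boundary is algebraic. We extend it to every ground field, together with its projective embedding and its correspondence with curves having one place at infinity. The criterion becomes an \emph{index}, which is $1$ or $\infty$ in characteristic zero and a power of $p$ in characteristic $p$. For any number of curves at infinity we find the optimal bound on the power of $p$ that makes numerically Cartier divisors Cartier. Over $\cc$ we show that the numerical form of the criterion cannot be extended to reducible boundaries: deciding whether a dual graph belongs to an algebraic compactification is at least as hard as Hilbert's tenth problem over $\qq$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. By a \emph{compactification} of $X:=\mathbb A^2_k$ we mean a normal, integral, proper algebraic space over $k$ containing $X$ as an open subset. It is \emph{algebraic} if it is a scheme, and \emph{primitive} if its curve at infinity is irreducible. For $k=\cc$ these are the normal analytic compactifications studied in \cite{M,MI}.

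\begin{question}\label{q1}
Which primitive compactifications of $\mathbb A^2_k$ are algebraic, and which polynomials embed them?
\end{question}

Over $\cc$ the answer is due to Mondal \cite[Theorem 4.1]{M}: algebraicity is equivalent to the polynomiality of the \emph{key forms} of the curve at infinity, and the key forms then give an embedding. His proof depends on Puiseux series, and the statement is false in positive characteristic. We answer Question \ref{q1} over every field (Theorems \ref{main} and \ref{embedding}), with no assumption of perfectness or tameness. The case $k=\cc$ is Mondal's theorem, which we do not use.

In characteristic $p$ the bare projectivity of these surfaces is within reach of the methods of Artin \cite{Art} and Keel \cite{Keel}, and we do not claim it as new. What we add is the exact set of degrees in which the curve at infinity is Cartier at its distinguished point, the structure of the homogeneous coordinate ring, and the existence of a curve with one place at infinity avoiding that point. We also bound the Cartier index optimally, for any number of curves at infinity (Theorem \ref{bound}). For other work on compactifications over fields of characteristic zero, see \cite{Saw,JW}.

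Mondal's criterion has a numerical form: explicit semigroup conditions tell whether a dual graph belongs to some primitive algebraic compactification \cite[Theorem 4.4]{M}. This settles the primitive case of a question that he attributes to Zaidenberg.

\begin{question}\label{q2}
Which dual graphs belong to algebraic compactifications of $\cc^2$?
\end{question}

We reduce Hilbert's tenth problem over $\qq$ to Question \ref{q2} (Theorem \ref{graphs}). The reduction is unconditional. Combined with the negative solution of that problem in the recent preprint \cite{OAI}, it shows that no algorithm answers Question \ref{q2}.

Both questions are treated with two tools. The first is a version of the approximate roots of Abhyankar and Moh \cite{AM} for non-archimedean lemniscates. The powers of $p$ that it produces resemble those in Ganong's study of pencils \cite{Gan}. The second is the rounding of coefficients familiar from the Fekete--Szeg\H{o} theorem and its function field versions \cite{FS,Rum}.

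\subsection{Organization}
Section \ref{example} contains an example. Section \ref{bg1} fixes the language, and Section \ref{results} states the results. Section \ref{bg2} lists the facts quoted in the proofs. The two tools are developed in Section \ref{prep} and applied in Section \ref{proofs}. Two combinatorial lemmas are proved in the appendices.

\section{A non-algebraic compactification and its reductions modulo $p$}\label{example}

Assume $\operatorname{char}k\ne5$. Let $\delta(f)$ be the order of pole at $s=0$ of $f(s^{-5},s^{-2}+s^5+\xi s^6)$, where $\xi$ is an indeterminate. The key forms of $\delta$ are
\[x,\qquad y,\qquad h:=y^5-x^2,\qquad h-5x^{-1}y^4,\]
with values $5,2,3,2$. Over $\cc$ this is the non-algebraic compactification of \cite[Section 2]{M}.

In characteristic $p$ the last key form is still not a polynomial, but its $p$-th power can be replaced by one. For instance $\delta(h^2+y^3)=4$ if $p=2$, and $\delta(h^3+xy^2)=6$ if $p=3$. The results below show that for every $p\ne5$ the compactification is projective, and that $j$ times its curve at infinity is Cartier iff $2p\mid j$.

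\section{Background I}\label{bg1}

\subsection{Discs and semidegrees}
Let $\kk:=k((x^{-1}))$. Fix a positive integer $\delta(x)$, and put $\delta(z):=\delta(x)\deg_x z$ for $z$ in the algebraic closure $\bar\kk$. Unless stated otherwise, degrees, roots and monicity of polynomials refer to $y$, and roots are counted with multiplicity.

A \emph{disc} is a set $D=\{z\in\bar\kk:\delta(z-z_0)\le\varrho\}$, with \emph{radius} $\varrho\in\qq$. The function $\delta_D(f):=\max_{z\in D}\delta(f(z))$ is the negative of a valuation, and extends to $\bar\kk(y)$. To obtain the \emph{reduction} of $f$ on $D$, substitute $y=z_0+\gamma\xi$ with $\delta(\gamma)=\varrho$, divide by a constant of value $\delta_D(f)$, and pass to the residue field. For a polynomial $f$, the roots of the reduction are the residue classes of the roots of $f$ in $D$.

A \emph{diskoid} $\cD$ is the union of the $\kk$-conjugates of a disc $D$ \cite{Ruth}. Its \emph{degree} $d$ is the least degree over $\kk$ of an element of $\cD$. The minimal polynomial $g\in\kk[y]$ of such an element is called a \emph{minimal polynomial} of $\cD$. We put $\omega:=\delta_D(g)$.

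A \emph{semidegree} $\delta$ is the order of pole along an irreducible curve at infinity. If $\delta(x)>0$, then $\delta$ is the restriction of $\delta_D$ for some disc $D$, unique up to conjugacy \cite{Mac,Ruth}. We then write $\delta$ for $\delta_D$ on all of $\kk[y]$.

\begin{defn}
A polynomial $F\in k[x,y]$ is \emph{pure} for $\cD$ if it is monic and all its roots lie in $\cD$. The \emph{index} $\iota$ of $\cD$ is the least $m\ge1$ for which there is a pure polynomial of degree $md$. If there is no such $m$, we put $\iota:=\infty$.
\end{defn}

\subsection{Key forms}\label{keyforms}
Let $k$ be algebraically closed. MacLane's construction (\cite{Mac}; cf.\ \cite[Definition 3.16]{M}) attaches to $\cD$ its \emph{key forms}
\[g_0=x,\quad g_1=y,\quad g_{j+1}=g_j^{\alpha_j}-\theta_j\prod_{i<j}g_i^{\beta_{j,i}}\qquad(1\le j\le n).\]
Here $\theta_j\in k^*$, and $\alpha_j$ is the order of $\eta_j:=\delta_D(g_j)$ modulo $\sum_{i<j}\zz\eta_i$. Moreover $\eta_{j+1}<\alpha_j\eta_j=\sum_i\beta_{j,i}\eta_i$, and $0\le\beta_{j,i}<\alpha_i$ for $i\ge1$. For $j\ge1$ the set $\{z:\delta(g_j(z))\le\eta_j\}$ is a diskoid containing $\cD$, with minimal polynomial $g_j$. For $j=n+1$ it is $\cD$ \cite[Chapter 4]{Ruth}. The \emph{essential key values} are $\eta_0$, the $\eta_j$ with $1\le j\le n$ and $\alpha_j>1$, and $\eta_{n+1}$.

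\subsection{Dual graphs}
Given a compactification $\bar X$ of $\cc^2$ and coordinates on $\cc^2$, let $Y\to\pp^2$ be the shortest sequence of blow-ups such that $Y$ dominates $\bar X$. Take the dual graph of $Y\setminus\cc^2$, weighted by self-intersections, and mark the line at infinity and the curves at infinity of $\bar X$. We call the result a \emph{dual graph of $\bar X$}.

\section{Main results}\label{results}

In the first two theorems $k$ is any field, and $\bar X$ is a primitive compactification with curve at infinity $E$ and semidegree $\delta$. Every non-constant polynomial has a pole along $E$, so $\cD,d,\omega,\iota$ are defined. Let $P\in E$ be the point at infinity of the line $x=0$.

\begin{thm}[Answer to Question \ref{q1}]\label{main}
The following are equivalent:
\begin{enumerate}
\item $\bar X$ is algebraic.
\item $\bar X$ is projective.
\item The closure of some curve in $X$ misses $P$.
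\item The closure of some curve in $X$ with one place at infinity misses $P$.
\item $\iota<\infty$.
\end{enumerate}
In characteristic zero $\iota\in\{1,\infty\}$. In characteristic $p$ the index is always finite, and is a power of $p$. If $k$ is algebraically closed and $d$ is invertible in $k$, then $\iota=1$ iff all key forms are polynomials iff the last one is.
\end{thm}

Put $S:=\bigoplus_{j\ge0}\{f\in k[x,y]:\delta(f)\le j\}\,t^j=\bigoplus_{j\geq0} H^0(\bar X,jE)$.

\begin{thm}\label{embedding}
Assume $\iota<\infty$, and let $F$ be pure of degree $\iota d$.
\begin{enumerate}
\item $S$ is a Gorenstein factorial domain. It is free over $k[t,xt^{\delta(x)},Ft^{\iota\omega}]$, with a basis $f_it^{\delta(f_i)}$, $1\le i\le\iota d$, where $f_1=1$.
\item $\bar X\cong\proj S$. Thus $[1:x:F:f_2:\cdots:f_{\iota d}]$ embeds $\bar X$ in $\pp(1,\delta(x),\iota\omega,\delta(f_2),\dots,\delta(f_{\iota d}))$.
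\item For $j>0$, the divisor $jE$ is Cartier at $P$ iff some member of $|jE|$ misses $P$ iff $\iota\omega\mid j$.
\end{enumerate}
\end{thm}

\begin{rem}
The index is computable by linear algebra. By Lemma \ref{division}, a monic $F$ of degree $md$ is pure iff $\delta(F)\le m\omega$. This is a linear system in finitely many unknowns, since the coefficient of $y^{md-i}$ has value at most $i\delta(y)$. One tests $m=1$ in characteristic zero and $m=1,p,p^2,\dots$ otherwise. If the key forms are polynomials, one may take $F=g_{n+1}$ and monomials in the other key forms as the $f_i$. This recovers the embedding of \cite{M}.
\end{rem}

Now we allow any number of curves at infinity. Pull-backs and intersection numbers of Weil divisors are those of Mumford. A Weil divisor is \emph{numerically Cartier} if its pull-back to a resolution has integer coefficients.

\begin{thm}\label{bound}
Let $k$ be algebraically closed of characteristic $p$, and let $q=p^e$ with $e\ge0$. For a compactification $\bar X$ with reduced boundary $E$, put
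\[\lambda:=1+(K_{\bar X}+E)\cdot\ell,\]
where $\ell$ is the closure of a general line $x=\mathrm{const}$.
\begin{enumerate}
\item If $\lambda\le q$, then $qB$ is Cartier for every numerically Cartier divisor $B$. In particular, every compactification over $k$ is $\qq$-factorial and projective.
\item For every $\epsilon>0$ there are a primitive $\bar X$ with $\lambda<q+\epsilon$ and a numerically Cartier divisor $B$ on it such that $qB$ is not Cartier.
\end{enumerate}
\end{thm}

\begin{thm}[On Question \ref{q2}]\label{graphs}
From a non-zero polynomial $\Phi$ with integer coefficients one can compute finitely many dual graphs of compactifications of $\cc^2$ with the following property: $\Phi$ has a rational zero iff one of them is a dual graph of an algebraic compactification.
\end{thm}

The number of curves at infinity in Theorem \ref{graphs} grows with $\Phi$. We do not settle Question \ref{q2} for a fixed number of curves greater than one.

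\section{Background II: results quoted in the proofs}\label{bg2}

\subsection{Surfaces}
We use the Nakai--Moishezon criterion, which holds on proper algebraic spaces \cite[Theorem 3.11]{Kol}. We also use \cite[Theorem 1.7]{Art}: if $Z$ is an effective divisor on a smooth projective surface over an algebraically closed field and $H^1(\cO_Z)=0$, then a line bundle on $Z$ of degree zero on every component is trivial.

\subsection{Several diskoids}\label{several}
Let $k=\cc$, and let $\cD_1,\dots,\cD_N$ be disjoint diskoids in $\{z:\delta(z)<\delta(x)\}$. Denote their functions $\delta_D$ by $\delta_a$ and their minimal polynomials by $g^{(a)}$. Let $Y\to\pp^2$ be the shortest sequence of blow-ups on which each $\delta_a$ is proportional to the order of pole along a curve $E_a$. Let $E'$ be the union of the other curves at infinity, and $Z$ its connected component containing the line at infinity. The following facts are part of the standard dictionary between Puiseux series and blow-ups \cite[Chapters 4 and 6]{FJ}, \cite{GGP,MI}.

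\begin{itemize}
\item[(F1)] The \emph{tree} of the collection is the ordered set of diskoids containing some $\cD_a$, each labelled by its degree and by its radius divided by $\delta(x)$. The tree and the marked dual graph of $Y\setminus\cc^2$ determine each other effectively. Every compactification with this graph comes from such a collection, after a linear change of coordinates.
\item[(F2)] Each $E_a$ meets $Z$. The closure of $\{f=0\}$ misses $Z$ iff $f$ is, up to a scalar, monic with all roots in $\bigcup\cD_a$. The roots in $\cD_a$ give exactly the branches that end on $E_a\setminus Z$ or on a connected component of $E'\setminus Z$ meeting $E_a$.
\item[(F3)] Let $\check E_a$ be the $\qq$-divisor at infinity which has degree one in $\pp^2$ and is orthogonal to every curve at infinity except $E_a$. Then $\check E_a\cdot\check E_b=\delta_a(g^{(b)})/(\delta(x)\deg g^{(b)})$. This is Noether's formula for curvettes.
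\end{itemize}

If a combination of the $\check E_a$ has positive square, then $E'$ is negative definite by the Hodge index theorem. By Grauert's theorem it then contracts to give a compactification. We write $P$ for the image of $Z$. The other singular points are sandwiched, hence rational and $\qq$-factorial.

\subsection{Planar sequences}\label{planar}
We call integers $\omega_0>\dots>\omega_l>0$, with $l\ge1$ and greatest common divisor $1$, a \emph{planar sequence} if the following holds for each $i\ge1$: the order $n_i$ of $\omega_i$ modulo $\sum_{j<i}\zz\omega_j$ is at least $2$, and $n_i\omega_i\in\sum_{j<i}\zz_{\ge0}\omega_j$. Every integer is then uniquely $\sum\beta_i\omega_i$ with $0\le\beta_i<n_i$ for $i\ge1$. It lies in $\Omega:=\sum\zz_{\ge0}\omega_i$ iff $\beta_0\ge0$.

For each integer $w<n_l\omega_l$ there is a diskoid whose key forms are polynomials with values $\omega_0,\dots,\omega_l,w$. The essential key values of a diskoid depend only on its tree. A diskoid with these essential values has degree $d=\omega_0$, and consists of $d$ discs of integer radius with centers in $\cc((x^{-1/d}))$. See \cite[Theorem 3.17 and Proposition 3.21]{M}.

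\section{Some preparatory results}\label{prep}

\subsection{Approximate roots on lemniscates}
Let $G\in\kk[y]$ be monic and non-constant, and let $\rho\in\qq$. The \emph{lemniscate} $\cL:=\{z:\delta(G(z))\le\rho\}$ is the disjoint union of those discs $D_1,\dots,D_s$ which contain a root of $G$ and satisfy $\delta_{D_i}(G)=\rho$. Put $\delta_\cL:=\max_i\delta_{D_i}$.

On monic polynomials with all roots in $\cL$, each $\delta_{D_i}$ is a linear function of the numbers of roots in $D_1,\dots,D_s$. A polynomial over $\kk$ has equally many roots in conjugate discs. So a diskoid is a lemniscate of every non-constant monic polynomial over $\kk$ whose roots it contains.

\begin{lemma}\label{division}
Let $Q,R\in\kk[y]$ with $\deg R<\deg G$.
\begin{enumerate}
\item $\delta_\cL(QG+R)=\max\{\delta_\cL(Q)+\rho,\ \delta_\cL(R)\}$.
\item If $R\ne0$ and $\delta_{D_i}(R)=\delta_\cL(R)$, then $R$ has fewer roots in $D_i$ than $G$.
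\item A monic $F\in\kk[y]$ of degree $m\deg G$ satisfies $\delta_\cL(F)\le m\rho$ iff each $D_i$ contains $m$ times as many roots of $F$ as of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $R\neq0$. Write $R/G=\sum h_i$, where $h_i$ vanishes at $y=\infty$ and has its poles in $D_i$. The reduction of the denominator of $h_i$ on $D_i$ has full degree, so the reduction of $h_i$ vanishes at $\xi=\infty$. Expanding a non-zero $h_i$ in negative powers of $y-z$, with $z\in D_i$, gives $\delta_{D_j}(h_i)<\delta_{D_i}(h_i)$ for $j\ne i$.

Hence $\delta_\cL(R/G)=\max_i\delta_{D_i}(h_i)$, and on any $D_i$ where $\delta_\cL(R/G)$ is attained, $R/G$ has the same reduction as $h_i$. This proves (2). That reduction cannot cancel against a polynomial, so $\delta_\cL(Q+R/G)\ge\delta_\cL(R/G)$, which gives (1). In (3), the `if' part follows from the linearity noted above. For `only if', apply (2) with $G^m$ and $F-G^m$ in place of $G$ and $R$.
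\end{proof}

\begin{prop}\label{roots}
There is a subgroup $I\subseteq\zz$ with the following properties.
\begin{enumerate}
\item An integer $m>0$ is in $I$ iff there is a monic $F\in k[x,y]$ of degree $m\deg G$ with $\delta_\cL(F)\le m\rho$.
\item If $nm\in I$ and $n$ is invertible in $k$, then $m\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal M\subset\kk((y^{-1}))$ consist of the series $\sum_{i\ge1}a_iG^{-i}$ with $a_i\in\kk[y]$, $\deg a_i<\deg G$ and $\delta_\cL(a_i)\le i\rho$. It is a $k$-vector space, closed in the $y^{-1}$-adic topology, and its elements have negative degree. It is closed under products by Lemma \ref{division}(1). The geometric and binomial series show that $\mathcal U:=1+\mathcal M$ is a group which is closed under $u\mapsto u^{1/n}$ for $n$ invertible in $k$. The same is true of $1+y^{-1}k[x][[y^{-1}]]$. Therefore
\[I:=\{m\in\zz: G^m\mathcal U\cap k[x]((y^{-1}))\ne\emptyset\}\]
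is a group satisfying (2).

If $F$ is as in (1), then $F\in G^m\mathcal U$ by Lemma \ref{division}(1). Conversely, suppose that $G^m(1+\sum a_iG^{-i})$ has coefficients in $k[x]$. Then so does its polynomial part $F=G^m+\sum_{i=1}^m a_iG^{m-i}$, and $\delta_\cL(F)\le m\rho$.
\end{proof}

Now let $\cD$ be the diskoid of a semidegree $\delta$, with minimal polynomial $g$. Let $f\in\kk[y]$ have leading coefficient $f_0\neq0$. Lemma \ref{division}(1) and (3), applied to $(f/f_0)^d$ and $G=g$, give
\begin{equation}\label{ineq}
\delta(f)\ge\delta(f_0)+\tfrac{\omega}{d}\deg f,\quad\text{with equality iff all roots of $f$ lie in $\cD$.}
\end{equation}

\begin{cor}\label{index}
\mbox{}
\begin{enumerate}
\item The degrees of the non-constant pure polynomials are exactly the positive multiples of $\iota d$. If $\iota<\infty$, no prime invertible in $k$ divides $\iota$.
\item Let $k$ be algebraically closed, let $d$ be invertible in $k$, and let $\iota=1$. Then all key forms are polynomials. The values of the non-zero elements of $k[x,y]$ of degree $<d$ are the sums $\sum_{i\le n}\beta_i\eta_i$ with $\beta_0\ge0$ and $0\le\beta_i<\alpha_i$ for $i\ge1$.
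\end{enumerate}
\end{cor}

\begin{proof}
Let $F$ be pure, and let $ag^m$ be the top term of its $g$-adic expansion. Then $a$ is monic and $\delta(F)\ge\delta(a)+m\omega$. By \eqref{ineq} all roots of $a$ lie in $\cD$. As $\deg a<d$, this forces $a=1$, so $d\mid\deg F$. Now (1) follows from Proposition \ref{roots}.

For (2), suppose that $g_0,\dots,g_j$ are polynomials. The products $\prod_{i\le j}g_i^{\beta_i}$ with $\beta_0\in\zz$ and $0\le\beta_i<\alpha_i$ for $i\geq1$ have distinct values. Those with $\beta_0\ge0$ form a basis of the elements of $k[x,y]$ of degree $<\deg g_{j+1}$. A pure polynomial of degree $d$ is also pure for the larger diskoid $\{\delta(g_{j+1}(z))\le\eta_{j+1}\}$, which therefore has index one by (1). So there is a monic $F'\in k[x,y]$ of degree $\deg g_{j+1}$ with $\delta(F')\le\eta_{j+1}<\alpha_j\eta_j$. The polynomial $g_j^{\alpha_j}-F'$ has smaller degree and value $\alpha_j\eta_j$. Hence $\beta_{j,0}\ge0$, and $g_{j+1}$ is a polynomial. The basis for $j=n$ gives the last assertion.
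\end{proof}

\subsection{Rounding}\label{rounding}
Let $b_0,\dots,b_\mu\in\kk[y]$ be monic with $\deg b_\nu=\nu$. Suppose that the coefficients of $h\in\kk[y]$ in degrees $>\mu$ lie in $k[x]$. Correcting one coefficient at a time, from the top, we find $\epsilon_\nu\in x^{-1}k[[x^{-1}]]$ such that
\[h-\sum_{\nu\le\mu}\epsilon_\nu b_\nu\in k[x,y].\]
We call this \emph{rounding} $h$. In the next two lemmas we use $b_{id+j}:=y^jg^i$ for $0\le j<d$, and we put $c:=d\max\{\delta(y),0\}$.

For $0\ne f\in k[x,y]$ define the \emph{excess}
\[\varepsilon(f):=\delta(f)-\tfrac\omega d\cdot\#\{\text{roots of $f$ in }\cD\}.\]
Roots are counted by degrees of reductions. So $\varepsilon(f)$ depends only on the initial form of $f$ in $\gr:=S/tS$, it is additive on products, and on a non-zero sum of forms of equal degree it is at least the minimum over the summands. If $\omega>0$, then \eqref{ineq} shows that $\delta$ is positive on non-constant polynomials and that $\varepsilon\ge0$. Moreover $\varepsilon(f)=0$ iff $f$ is a scalar multiple of a pure polynomial.

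\begin{lemma}\label{fg}
If $\delta$ comes from a primitive compactification, then $\omega>0$. If in addition $S$ is finitely generated, then $\iota<\infty$.
\end{lemma}

\begin{proof}
Fix an integer $a$ with $a\delta(x)>c$. Round $x^ag^m$, with $\mu=md-1$, to $h_m\in k[x,y]$. Then $\deg h_m=md$ and
\[\delta(h_m-x^ag^m)\le c+\max\{0,(m-1)\omega\}.\]
If $\omega\le0$, all the $h_m$ lie in the finite dimensional space $H^0(\bar X,a\delta(x)E)$, which is absurd. So $\omega>0$. It follows that $\delta(h_m)=a\delta(x)+m\omega$ and $\varepsilon(h_m)=a\delta(x)$.

Suppose that $\gr$ is finitely generated and $\iota=\infty$. Then for some $\kappa>0$ we have $\varepsilon\ge\kappa\delta$ on homogeneous generators, hence on all polynomials. This fails for $h_m$ when $m$ is large.
\end{proof}

\begin{lemma}\label{frobenius}
Let $\operatorname{char}k=p$ and $\omega>0$. For every large power $q$ of $p$ there is a pure polynomial of degree $qd$ which is irreducible over $\kk$.
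\end{lemma}

\begin{proof}
A non-zero $a\in\kk[y]$ of degree $<d$ has no root in $\cD$, so $\delta(a(z))=\delta(a)$ for all $z\in\cD$. The values of such $a$ therefore form the value group $\Lambda\cong\zz$ of the field $\kk[y]/(g)$. For large $q$, choose such an $a$ with $\delta(a)\notin p\Lambda$ and $\rho:=\delta(a)/q\in[\omega/2,\omega]$. Put $\cL:=\{\delta(g(z))\le\rho\}\subseteq\cD$.

Since $q$ is a power of $p$, we have $\deg(g^q-a-y^{qd})\le q(d-1)$. Rounding gives a monic $F=g^q-a-R\in k[x,y]$ with
\[\delta_\cL(R)\le c+q(1-1/d)\rho<q\rho,\]
provided $q>2cd/\omega$. By Lemma \ref{division}(3) every root $z$ of $F$ lies in $\cL$, so $F$ is pure. From $g(z)^q=a(z)+R(z)$ we get $\delta(g(z))=\rho$, which has order $q$ modulo $\Lambda$. Thus the non-zero terms of a sum $\sum_{i<q}a_i(z)g(z)^i$ with $\deg a_i<d$ have distinct values. Hence $z$ has degree $qd$ over $\kk$.
\end{proof}

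\subsection{Two combinatorial lemmas}
These are needed only for Theorem \ref{graphs}. Let $\chi_1,\dots,\chi_r$ be the coordinates on $\{\pm1\}^r$, and put $\chi_I:=\prod_{i\in I}\chi_i$. For a family $\cT$ of subsets of $\{1,\dots,r\}$, let $\langle\cT\rangle$ be the complex span of the $\chi_I$ with $I\in\cT$. Two points of $\{\pm1\}^r$ are \emph{siblings} if they differ only in the last coordinate. A subset is \emph{admissible} if it contains exactly one pair of siblings and at least one further point.

\begin{lemma}\label{encode}
From $\Phi$ one can compute $r$ and families $\cT\subseteq\cT'$, with $\emptyset\in\cT$, such that $\Phi$ has a rational zero iff there is a function $v:\{\pm1\}^r\to\qq_{\ge0}$ with admissible zero set, $v\in\langle\cT\rangle$ and $v^2\in\langle\cT'\rangle$.
\end{lemma}

\begin{lemma}\label{weights}
From such $\cT\subseteq\cT'$ one can compute a planar sequence and positive integers $w_1,\dots,w_{r+1}$ with $w_1<n_l\omega_l$, $w_{j+1}<2w_j$, and the following properties, where $w_I:=\sum_{i\in I}w_i$ and $w:=w_{r+1}$.
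\begin{enumerate}
\item Let $j\le r+1$ and $I\subseteq\{1,\dots,j-1\}$. Then $iw_j-w_I\notin\Omega$ for $i=1,3,5$, and $2w_j-w_I\in\Omega$ iff $I=\emptyset$.
\item Let $I\subseteq\{1,\dots,r\}$. Then $4w-w_I\in\Omega$ iff $I\in\cT$, $6w-w_I\in\Omega$ iff $I\in\cT'$, and $8w-w_I\in\Omega$.
\end{enumerate}
\end{lemma}

\section{Proof of the main results}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{embedding}]
We have $\omega>0$ by Lemma \ref{fg}. Let $M$ be the $k[x]$-module of polynomials of degree $<\iota d$. Its associated graded module is torsion free over $k[x]$ and lives in non-negative degrees, so it is free. A homogeneous basis lifts to a basis $f_1=1,\dots,f_{\iota d}$ of $M$. Since $\cD$ is a lemniscate of $F$, Lemma \ref{division}(1) shows that the initial forms of the $x^aF^bf_i$ are a $k$-basis of $\gr$. This proves freeness, and so $S$ is finitely generated and Cohen--Macaulay. As $t$ is prime and $S[t^{-1}]=k[x,y,t^{\pm1}]$, the ring $S$ is factorial. A factorial Cohen--Macaulay algebra of finite type over a field is Gorenstein \cite{Mur}.

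It follows that $\proj S$ is a primitive compactification whose local ring along $t=0$ is the valuation ring of $\delta$. So far we have used only that $\omega>0$ and $\iota<\infty$. The spaces $\bar X$ and $\proj S$ have the same prime divisors, so the closure of the graph of the identity of $X$ is finite over both. By normality they are isomorphic.

The initial forms of positive excess span a homogeneous prime ideal of $\gr$ which contains $x$ but not $F$. It is a point of $E$ on the closure of $x=0$, so it is $P$. Therefore
\begin{equation}\label{avoid}
\text{the closure of $\{f=0\}$ misses $P$ iff $f$ is pure up to a scalar.}
\end{equation}
By Corollary \ref{index}, a member of $|jE|$ misses $P$ iff $\iota\omega\mid j$, and in that case $jE$ is Cartier at $P$. Conversely, let $jE$ be Cartier at $P$. Since $E$ is ample, $\cO((j+m\iota\omega)E)$ is globally generated for some $m>0$. It is invertible at $P$, so one of its sections does not vanish there. Hence $\iota\omega\mid j$.
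\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(3) are clear. If (1) holds, the complement of an affine neighborhood of $P$ is a non-empty curve not containing $E$. This gives (3).

Assume (3), with the curve $\{f=0\}$. The sections $1,x^{\delta(f)},f^{\delta(x)}$ of $\cO(\delta(x)\delta(f)E)$ have no common zero, so they define a morphism to $\pp^2$. The first section vanishes exactly on $E$, which meets every other complete curve. The second vanishes on $E$ only at $P$. So no curve is contracted, and the morphism is finite. Thus $\bar X$ is projective, $E$ is ample and $S$ is finitely generated. This gives (2), and also (5) by Lemma \ref{fg}.

The assertions about $\iota$ follow from Corollary \ref{index} and Lemmas \ref{fg} and \ref{frobenius}, since a polynomial last key form is pure of degree $d$. Finally assume (5). There is a pure polynomial which is irreducible over $\kk$: take one of degree $d$ in characteristic zero, and use Lemma \ref{frobenius} otherwise. It defines a curve with one place at infinity, and \eqref{avoid} gives (4).
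\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bound}]
(1) Let $\pi:Y\to\bar X$ be a resolution obtained from $\pp^1\times\pp^1$ by blow-ups at infinity, and let $E_Y$ be its reduced boundary. Let $H$ be the strict transform of $y=\infty$. All other components of $E_Y$ lie in fibers of $x$. Let $V$ be the sum of the $\pi$-exceptional curves other than $H$, and put $L:=\cO(\pi^*B)$. By the theorem on formal functions, it suffices to show that $L^q$ is trivial on every effective exceptional divisor.

Since $Y$ is rational, $H^1(\cO_Z)$ is dual to $H^0(K_Y+Z)$ for every effective $Z$. This space is zero for $Z=nV$ and $Z=H+nV$, because $K_Y+Z$ is then negative on the fibers of $x$. If $H$ is not exceptional, Artin's theorem finishes the proof. Otherwise it shows that $L$ is trivial on $H+nV$. Raising transition functions to the $q$-th power, we see that $L^q$ is trivial on $Z:=qH+qnV$.

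Write $K_Y+E_Y=\pi^*(K_{\bar X}+E)+\Delta$ with $\Delta$ exceptional. Intersecting with a general fiber shows that $H$ has coefficient $-\lambda$ in $\Delta$. Let $\sigma\neq0$ be a rational $2$-form on $Y$ with poles only along exceptional curves. Then
\[\dv\sigma+E_Y=\pi^*(\pi_*\dv\sigma+E)+\Delta.\]
The divisor $\pi_*\dv\sigma+E$ is effective and passes through $\pi(H)$, so $H$ has positive coefficient in its pull-back. Hence $\operatorname{ord}_H\sigma+1>-\lambda\ge-q$, that is, $\operatorname{ord}_H\sigma\ge-q$.

It follows that $h^1(\cO_{Z+iH})$ is independent of $i\ge0$. So $\pic(Z+(i+1)H)\to\pic(Z+iH)$ is a surjection of smooth group schemes of equal dimension. The $k$-points of its kernel are the image of the vector group $H^1(H,\cO_H(-Z-iH))$. Being connected and finite, this image is trivial. Thus $L^q$ is trivial on $Z+iH$ for all $n$ and $i$, as required.

Every Weil divisor has a numerically Cartier multiple, so $\bar X$ is $\qq$-factorial. The push-forward of an ample divisor on $Y$ is ample by the Nakai--Moishezon criterion.

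(2) Take a prime $d>q$ with $d\neq p$, and a large integer $b$ prime to $d$. Put $\omega:=bd-q(b+d)-1>0$ and $z:=y-x^{-1}$. Let $\delta$ be the order of pole at $s=0$ after the substitution
\[x=s^{-d},\qquad z=s^{-b}(1+\xi s^{bd-\omega}).\]
Since $\delta(x)=d$ and $z$ has value $b$ throughout the diskoid, $g=z^d-x^b$ is a minimal polynomial. Its value is $\omega$. By Lemma \ref{frobenius} and the proof of Theorem \ref{embedding}, $\bar X:=\proj S$ is a primitive compactification.

The extension $k(s,\xi)/k(x,y)$ is cyclic of degree $d$ and unramified at $\delta$. Computing $dx\wedge dy$ in the coordinates $s,\xi$ gives
\[K_{\bar X}+E\sim(bd-b-d-\omega)E=\big((q-1)(b+d)+1\big)E.\]
If $F$ is pure of degree $\iota d$, the curves $x=0$ and $F=0$ have intersection number $\iota d$ on $\bar X$. Hence $E^2=1/\omega$. As $\ell\sim dE$, we obtain
\[\lambda=1+\frac{d\big((q-1)(b+d)+1\big)}{bd-q(b+d)-1}.\]
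This tends to $q$ when $b\to\infty$ and then $d\to\infty$.

Let $B:=\omega E$. The components of $E_Y$ form a basis of the unimodular lattice $\pic Y$, and $\pi^*B$ meets each of them with multiplicity $0$ or $1$. So $B$ is numerically Cartier.

Suppose that $qB$ is Cartier. Then $\iota\mid q$ by Theorem \ref{embedding}, so there is a pure polynomial $g^q+a_1g^{q-1}+\dots+a_q$ with $\deg a_i<d$ and $\delta(a_1)\le\omega$. Write $a_1=\sum_{j=1}^dc_jz^{d-j}$ with $c_j\in\kk$. The terms have distinct values modulo $d$, so for $j\le q$ we get $\delta(c_j)\le\omega-(d-j)b<-qd$, that is, $\deg_xc_j<-q$. The coefficient of $y^{qd-q}$ in the pure polynomial is therefore $\binom{qd}{q}(-x)^{-q}$ plus terms of lower degree in $x$. As $\binom{qd}{q}\equiv d\not\equiv0\pmod p$, this coefficient is not in $k[x]$, a contradiction.
\end{proof}

The example of Section \ref{example} is the case $(d,b,q)=(5,2,1)$ of this construction. There $\iota\neq1$, $2E$ is numerically Cartier and $\lambda=7/2$. Interchanging $x$ and $y$ gives $\lambda=2$. So $2pE$ is Cartier and $\iota=p$.

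\begin{proof}[\bf Proof of Theorem \ref{graphs}]
Take the data of Lemmas \ref{encode} and \ref{weights}. Put $d:=\omega_0$ and $\tau:=x^{1/d}$, and normalize $\delta(\tau)=1$. Put $n:=2^rd$, $C:=nd$ and $\epsilon:=1/(3C)$.

\smallskip\noindent\emph{Step 1: the graphs.}
A \emph{configuration} consists of the following data. All discs in it have centers in $\cc((\tau^{-1}))$.
\begin{itemize}
\item A diskoid $\cL_1\subseteq\{\delta(z)<d\}$ with essential key values $\omega_0,\dots,\omega_l,w_1$. We fix one of its $d$ discs and call it the disc of level $1$.
\item In each disc of level $j\le r$, two discs of level $j+1$. They lie in distinct residue classes, and their radius is smaller by $2w_j-w_{j+1}$.
\item In each disc of level $r+1$, two or three discs called \emph{leaves}. They lie in distinct residue classes, and their radius is smaller by $\epsilon$.
\end{itemize}
Let $\cB_j$ be the set of discs of level $j$, and $\cL_j$ the union of their conjugates. Any labelling by $\pm1$ of the two discs in each disc identifies $\cB_j$ with $\{\pm1\}^{j-1}$. We require that the discs with two leaves form an admissible set. This does not depend on the labelling.

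A monic polynomial with one root in each disc of $\cL_j$, and no other root, has value $w_j$ on these discs. Indeed, by induction such a polynomial for $\cL_{j+1}$ has value $2w_j$ at level $j$, and on passing to level $j+1$ exactly one linear factor drops, by $2w_j-w_{j+1}$. In particular $\cL_j$ is a lemniscate.

The diskoids of the leaves form a collection as in Section \ref{several}. Choose one leaf in each disc of level $r+1$. By (F3), the sum of the corresponding $\check E_a$ has square $2^r(w-\epsilon)/d^2>0$. So each configuration defines a compactification $\bar X$. By (F1) these have finitely many dual graphs, which can be computed, and every compactification with one of these graphs comes from a configuration.

\smallskip\noindent\emph{Step 2: leading coefficients.}
Let $a\in\kk[y]$ have degree $<2^{j-1}d$, and let $\delta_{\cL_j}(a)\le\nu\in\zz$. By Lemma \ref{division}(2), $\tau^{-\nu}a$ reduces to a constant, possibly zero, on each disc of $\cB_j$. This defines a function $[a]_\nu:\cB_j\to\cc$. Let $V^j_\nu$ be the space of the functions $[a]_\nu$ with $a\in\cc[x,y]$.

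Call a configuration \emph{balanced up to level $j$} if the following conditions hold.
\begin{itemize}
\item For each $i\le j$ there is a monic $f_i\in\cc[x,y]$ with one root in each disc of $\cL_i$ and no other root. The reduction $\xi_i$ of $\tau^{-w_i}f_i$ is then a coordinate on the residue classes of each disc of $\cB_i$.
\item For each $i<j$ there is $c_i\in\cc^*$ such that, in every disc of $\cB_i$, the discs of the next level lie at $\xi_i=\pm c_i$. We label them by this sign.
\end{itemize}
We claim that in this case
\begin{equation}\label{V}
V^j_\nu=\operatorname{span}\{\chi_I: I\subseteq\{1,\dots,j-1\},\ \nu-w_I\in\Omega\}.
\end{equation}
For $j=1$ this is Corollary \ref{index}(2). To pass from $i$ to $i+1$, write a polynomial of degree $<2^id$ as $a+a'f_i$, with $a,a'$ of degree $<2^{i-1}d$. If its value under $\delta_{\cL_i}$ is at most $\nu$, then by Lemma \ref{division}(1) its product with $\tau^{-\nu}$ reduces to $[a]_\nu+[a']_{\nu-w_i}\xi_i$. A non-zero linear function cannot vanish at both $\pm c_i$. So $\delta_{\cL_i}$ and $\delta_{\cL_{i+1}}$ agree on these polynomials, and $V^{i+1}_\nu=V^i_\nu+\chi_iV^i_{\nu-w_i}$. This proves \eqref{V}. Since $2w_i\in\Omega$, it also follows that $V^j_\nu V^j_{\nu'}\subseteq V^j_{\nu+\nu'}$.

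By Lemma \ref{weights}, $V^j_{iw_j}=0$ for $i=1,3,5$, and $V^j_{2w_j}$ consists of the constants. At level $r+1$ we also have $V^{r+1}_{4w}=\langle\cT\rangle$ and $V^{r+1}_{6w}=\langle\cT'\rangle$, while $V^{r+1}_{iw}$ contains all functions for even $i\ge8$.

By Lemma \ref{division}, the monic polynomials with $m$ roots in each disc of $\cL_j$, and no others, are the $f_j^m+\sum_{i=1}^m a_if_j^{m-i}$ with $\deg a_i<\deg f_j$ and $\delta_{\cL_j}(a_i)\le iw_j$. Their reductions are $\xi_j^m+\sum[a_i]_{iw_j}\xi_j^{m-i}$. Newton's identities now give:
\begin{itemize}
\item[$(*)$] A family of monic polynomials of degree $m$ in $\xi_j$, indexed by $\cB_j$, arises in this way from an element of $\cc[x,y]$ iff for every $i\ge1$ the sum $s_i$ of the $i$-th powers of the roots lies in $V^j_{iw_j}$.
\end{itemize}

\smallskip\noindent\emph{Step 3: an algebraic compactification gives a rational zero.}
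Let $\bar X$ be algebraic. The complement of an affine neighborhood of $P$ is a curve which meets every $E_a$ and contains none. By (F2) it is defined by a monic $F\in\cc[x,y]$ that has a root in each leaf and no root outside the conjugates of the leaves.

We show by induction on $j$ that $F$ has the same number of roots in all discs of $\cL_j$, and that the configuration is balanced up to level $j$. The first assertion is clear for $j=1$. Whenever it holds, Proposition \ref{roots} provides $f_j$.

Assume both assertions for $j$, and let $m$ be the number of roots in each disc. On each disc of $\cB_j$ the reduction of $F$ has two or three distinct roots, and $s_1=s_3=s_5=0$ by $(*)$. Group the non-zero roots by their squares. A Vandermonde determinant shows that each group sums to zero. So the roots are $c$ and $-c$ with equal multiplicities, together with $0$ if there are three. If $j\le r$, there are two, each of multiplicity $m/2$, and $c^2=s_2/m$ is the same for all discs. This completes the induction.

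At level $r+1$ write the multiplicity of $c$ as $m/(2u)$. Then $u:\{\pm1\}^r\to\qq_{\ge1}$ equals $1$ exactly on the discs with two leaves. The function $\gamma:=s_2/m=c^2/u$ is a non-zero constant, and
\[s_4=m\gamma^2u,\qquad s_6=m\gamma^3u^2.\]
Hence $u\in\langle\cT\rangle$ and $u^2\in\langle\cT'\rangle$. So $v:=u-1$ satisfies the conditions of Lemma \ref{encode}, and $\Phi$ has a rational zero.

\smallskip\noindent\emph{Step 4: a rational zero gives an algebraic compactification.}
Let $v$ be as in Lemma \ref{encode}, and put $u:=v+1$. Choose $\cL_1$ with polynomial key forms as in Section \ref{planar}, and let $f_1$ be the last one. For $j\le r$ put $f_{j+1}:=f_j^2-h_j$, where $h_j\in\cc[x,y]$ has degree $<d$ and value $2w_j$. On all discs of level $j$, $f_{j+1}$ reduces to $\xi_j^2-c_j^2$ with the same $c_j\ne0$. Its roots lie in $\cc((\tau^{-1}))$ by Hensel's lemma, and we take them as the centers of level $j+1$. Finally place leaves at $\xi_{r+1}=\pm\sqrt u$, and also at $0$ where $u>1$. This configuration is balanced up to level $r+1$. Write $\cL:=\cL_{r+1}$.

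Let $m$ be sufficiently divisible. Let $G\in\kk[y]$ be the monic polynomial whose roots are the conjugates of the centers of the leaves, with multiplicity $m/(2u)$ at $\pm\sqrt u$ and $m(1-1/u)$ at $0$. Its reductions have $s_i=0$ for odd $i$ and $s_i=mu^{i/2-1}$ for even $i$. By $(*)$ there is a monic $F_0\in\cc[x,y]$ of degree $mn$ with the same reductions. Since $\delta_\cL$ takes integer values, $\delta_\cL(F_0-G)\le mw-1$.

The roots of $F_0$ lie in the right residue classes, but perhaps not in the leaves. To correct this, choose for $1\le i\le m$ a monic divisor $G_i\in\kk[y]$ of $G$ with $m-i$ roots in each disc of $\cL$. Successive division by $G_1,G_2,\dots$ and Lemma \ref{division}(1) give
\[F_0-G=\sum_{i=1}^m a_iG_i,\qquad\deg a_i<n,\quad\delta_\cL(a_i)\le iw-1.\]
The polynomial $G+\sum_{i\le2C}a_iG_i$ agrees with $F_0$ in degrees $\ge(m-2C)n$. Round it, using the $y^jG_i$ with $j<n$ and $i>2C$. We obtain $F=G+\sum a_i'G_i\in\cc[x,y]$, where $a_i'=a_i$ for $i\le2C$ and $\delta_\cL(a_i')\le C$ for $i>2C$. In both cases $\delta_\cL(a_i')<i(w-\epsilon)$.

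On a leaf $D$ we have $\delta_D(G/G_i)\ge i(w-\epsilon)$, because only $i$ linear factors can drop from level $r+1$ to $D$, each by at most $\epsilon$. Therefore $\delta_D(F-G)<\delta_D(G)$. So $F$ and $G$ have equally many roots in each leaf, and $\delta_D(F)\ge m(w-\epsilon)>0$.

By (F2), the divisor of zeros of $F$ on $\bar X$ misses $P$ and meets every $E_a$. It is therefore $\qq$-Cartier. It is linearly equivalent to a combination of all the $E_a$ with positive coefficients, so it has positive square and meets every curve positively. By the Nakai--Moishezon criterion $\bar X$ is projective.
\end{proof}

\appendix

\section{Proof of Lemma \ref{encode}}

Every rational number is a difference of squares of two positive rationals. Substituting such a difference for each variable of $\Phi$, and repeating terms, we reduce to the solvability in positive rationals of an equation
\begin{equation}\label{target}
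\sum_j\pm M_j(X_1,X_2,\dots)^2=0,
\end{equation}
where the $M_j$ are monomials. Put $X_0:=1$. For each $j$ choose a word in $X_0,X_1,\dots$, of length $m_j\ge1$, with three properties: $(-1)^{m_j}$ is the sign of the $j$-th term, the letters in even positions are $X_0$, and the letters in odd positions have product $M_j$.

\emph{A graph.} We regard finite sets of indices as the vertices of a cube. Introduce an index $\kappa_{j,i}$ for the $i$-th position of the $j$-th word, carrying the letter in that position. Introduce three more indices $1,2,3$ carrying $X_0$. Consider the following subgraphs of the cube, which we call \emph{pieces}.
\begin{itemize}
\item The union of the paths from $\emptyset$ to $\{1,2,3\}$, one for each $j$, whose edges have the successive directions
$\kappa_{j,1},\dots,\kappa_{j,m_j},1,2,3,\kappa_{j,m_j},\dots,\kappa_{j,1}$.
\item For each pair of indices $a\ne b$ with the same letter, the square $\emptyset,\{a\},\{a,b\},\{b\}$.
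\end{itemize}
Each piece is an induced subgraph. Take a path from $\emptyset$ whose edges have new and distinct directions, and translate the pieces to distinct vertices of even cardinality on it. The union of this path and the translated pieces is again an induced subgraph. Let $\mathcal E$ and $\mathcal R$ be its sets of vertices of even and of odd cardinality. Let $I_*$ consist of two further new indices. Number all indices $1,\dots,r-1$.

For positive rationals $\lambda_1,\dots,\lambda_{r-1}$ consider the following system in unknowns $\mu_I$, $I\in\mathcal E$:
\begin{equation}\label{system}
\sum_{a:\ J\triangle\{a\}\in\mathcal E}\lambda_a\,\mu_{J\triangle\{a\}}=0\qquad(J\in\mathcal R).
\end{equation}
Crossing an odd vertex of valency two, along directions $a$ and then $b$, multiplies $\mu$ by $-\lambda_a/\lambda_b$. So a non-zero solution vanishes nowhere and is rational up to a scalar. It exists iff it exists on each piece. A square imposes $\lambda_a=\lambda_b$, so that $\lambda_a/\lambda_1$ is a well-defined value of the letter of $a$. On the $j$-th path of the first piece, the two edges of direction $\kappa_{j,i}$ occupy positions of the same parity. This path therefore contributes $(-1)^{m_j+1}M_j^2$ times the initial value of $\mu$ to the equation at the common end. Hence \eqref{system} has a non-zero solution for some positive rational $\lambda$ iff \eqref{target} is solvable.

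\emph{The families.} Let $\cT$ consist of $\emptyset$, the singletons $\{a\}$ with $a<r$, and the sets $I\cup\{r\}$ with $I\in\mathcal E\cup\{I_*\}$. Let $\cT'$ consist of all sets except the $J\cup\{r\}$ with $J\in\mathcal R$. An element of $\langle\cT\rangle$ has the form $v=v_0+\chi_rv_1$, where
\[v_0=\lambda_0+\sum_{a<r}\lambda_a\chi_a,\qquad v_1=\mu_*\chi_{I_*}+\sum_{I\in\mathcal E}\mu_I\chi_I\]
are functions on $\{\pm1\}^{r-1}$. The condition $v^2\in\langle\cT'\rangle$ is exactly \eqref{system}, and $v\ge0$ means $v_0\ge|v_1|$.

Let $v$ be as in the lemma. Its zero set contains exactly one pair of siblings, so $v_0$ has exactly one zero. Thus $\lambda_a\ne0$ for all $a\geq1$, and after changing signs of coordinates we may assume $\lambda_a>0$. The function $v_1$ vanishes at the zero of $v_0$. It is not identically zero, because $v$ has a further zero. So $v_1$ is not a multiple of $\chi_{I_*}$, and $(\mu_I)$ is a non-zero solution of \eqref{system}.

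Conversely, given positive rational $\lambda_a$ and a non-zero rational solution, put $v_0:=\sum\lambda_a(1+\chi_a)$. Choose $\mu_*$ so that $v_1$ vanishes at the unique zero of $v_0$. Rescale $v_1$ so that the maximum of $|v_1|/v_0$ over the other points is $1$. Then $v$ has the required properties. \qed

\section{Proof of Lemma \ref{weights}}

The required properties can be checked in finite time. So it suffices to prove existence, after which the data can be found by search.

\emph{Step 1: an arbitrary semigroup.} Regard $w_1,\dots,w_{r+1}$ at first as a basis of $\zz^{r+1}$. Consider the semigroup generated by the $2w_j$, the $4w-w_I$ with $I\in\cT$, the $6w-w_I$ with $I\in\cT'$, and all the $8w-w_I$. Inspection of the last coordinate and of the parities of the others shows that it satisfies (1) and (2) in place of $\Omega$.

Linear forms near $w_j\mapsto(3/2)^j$ are uniformly positive on the generators and satisfy $w_{j+1}<2w_j$. Under these forms, only finitely many elements of the semigroup can take the same value as a vector excluded by (1) or (2). Choose a rational form that avoids all these coincidences, and clear denominators. We obtain positive integers $w_j$, a semigroup $\Sigma$ generated by finitely many positive integers, and a finite set $U\subset\zz\setminus\Sigma$ of excluded values. It remains to find a planar sequence and an integer $c>0$ with
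\[c\Sigma\subseteq\Omega,\qquad cU\cap\Omega=\emptyset,\qquad cw_1<n_l\omega_l.\]

\emph{Step 2: one excluded value.} We use a doubling device as in \cite{RG}. Take an odd $b>6\max_{u\in U}|u|$. Let $\Sigma'$ be generated by $2\Sigma$ and the $b-2u$ with $u\in U$. A representation of $b$ in $\Sigma'$ would use exactly one odd generator, and would put some $u$ in $\Sigma$. So $b\notin\Sigma'$. If $c'\Sigma'\subseteq\Omega$ and $c'b\notin\Omega$, then $c:=2c'$ has the first two required properties.

\emph{Step 3: cutting planes.} Let $a_1,\dots,a_s>0$ generate $\Sigma'$. The polytope $\{z\in\mathbb R^s_{\ge0}:\sum a_iz_i=b\}$ has no integer point. By Chv\'atal's theorem \cite{Chv}, \cite[Chapter 23]{Sch}, the inequality $0\le-1$ can be derived from its defining inequalities by finitely many operations of two kinds: taking a non-negative rational combination, and rounding down the right side of an inequality with integer left coefficients.

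As in \cite{BJ}, attach to each derived inequality $\sum\gamma_iz_i\le\gamma_0$ a function $\psi$ with $\psi(a_i)\ge\gamma_i$ and $\psi(b)\le\gamma_0$. For the defining inequalities take $\psi(a)=\pm a$ or $0$. For the two operations take the same combination, or the integer part. This produces functions
\[\psi_i(a)=\lfloor\varphi_i(a)\rfloor,\qquad\varphi_i(a)=\theta_ia+\sum_{j>i}\mu_{ij}\psi_j(a)\qquad(i=l,\dots,0),\]
with $\mu_{ij}\ge0$, such that $\varphi_0$ is non-negative at $a_1,\dots,a_s$ and negative at $b$.

Only the values at $a_1,\dots,a_s,b$ matter. Increasing the $\theta_i$ slightly makes these values of the $\varphi_i$ non-integral without changing the $\psi_i$. After that, the coefficients of each $\varphi_i$ may be varied independently in an open set, on which we may assume $\mu_{ij}>0$.

\emph{Step 4: the sequence.} For $i=0,1,\dots,l$ in turn, choose a large prime $n_i$ and coefficients of $\varphi_i$ in $n_i^{-1}\zz$. Define rational numbers by
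\[\omega_0:=1,\qquad n_j\omega_j:=\sum_{i<j}n_i\mu_{ij}\omega_i.\]
The right side is a positive element of $\sum_{i<j}\zz_{\ge0}\omega_i$, and it is known before $n_j$ is chosen. So for a large prime $n_j$ we have $\omega_j<\omega_{j-1}$, and $\omega_j$ has order $n_j$ modulo $\sum_{i<j}\zz\omega_i$.

Put $\beta_0(a):=n_0\varphi_0(a)$ and $\beta_i(a):=n_i(\varphi_i(a)-\psi_i(a))$ for $i\ge1$. These are integers, with $0\le\beta_i(a)<n_i$ for $i\geq1$. The $\psi_j$ cancel in the sum
\[\sum_i\beta_i(a)\omega_i=c'a,\qquad c':=\sum_in_i\theta_i\omega_i.\]
Thus $c'a\in\sum\zz_{\geq0}\omega_i$ iff $\varphi_0(a)\ge0$. This holds for $a_1,\dots,a_s$ and fails for $b$. In particular $c'>0$.

Finally append one more term $m/n'$, where $m>2c'w_1$ is an integer and $n'$ is a large prime. This does not change the intersection of the semigroup with the previous group, and it secures the inequality for $w_1$. Rescaling so that the sequence generates $\zz$ gives the required planar sequence. \qed

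\end{document}
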